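# Constraint-coupled convex optimization on time-varying digraphs without strong convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Su proved that their dynamics Proj-IDEA solves convex problems with a coupled linear constraint on a fixed undirected graph. On balanced digraphs they needed strong convexity, and they left weaker conditions open. We give a method that converges without strong convexity on every uniformly strongly connected sequence of digraphs, balanced or not. It uses one communication round per iteration and no global constants. Its step sizes are eventually constant, and its ergodic rate is $O(1/K)$. Under an explicit step-size bound and a local error bound it converges linearly, which covers linear and convex quadratic programs with arbitrary coupling matrices. We also show that for every choice of gains, the original dynamics diverges on some convex instance on the directed 3-cycle.

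## 1. Introduction

A network of $n\ge2$ agents is to solve

$$
\min_x\ F(x)=\sum_{i=1}^n\big(f_i(x_i)+g_i(x_i)\big)
\quad\text{subject to}\quad
Ax:=\sum_{i=1}^nA_ix_i=b:=\sum_{i=1}^nb_i\in\mathbb R^p. \tag{P}
$$

The data $f_i,g_i,A_i,b_i$ are private to agent $i$. Write $f=\sum f_i$, $g=\sum g_i$, and $F^*$ for the optimal value.

**Assumption 1.** Each $g_i$ is proper, closed and convex. Each $f_i$ is convex on $X_i=\operatorname{cl}\operatorname{dom}g_i$ and has a locally Lipschitz gradient on an open set containing $X_i$. The KKT map

$$T(x,\lambda)=\big(\nabla f(x)+\partial g(x)+A^\top\lambda\big)\times\{b-Ax\}$$

has a nonempty zero set $Z$.

This follows from the standing assumptions of [1] when $g_i$ is the indicator of the local constraint set.

**Assumption 2.** Round $k$ uses a nonnegative column-stochastic matrix $C_k$ with positive diagonal, and $(C_k)_{ij}>0$ only if $j$ can send to $i$. All positive entries are at least some $\delta>0$. For some $B$, the union of the graphs of any $B$ consecutive matrices is strongly connected.

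For example, each agent may split its message equally among itself and its current out-neighbours.

### Best previous results

Li and Su [1] prove that Proj-IDEA converges for convex costs on a fixed undirected graph (their Theorem 5), with no rate. On weight-balanced digraphs they require strong convexity (Theorem 6). Their exponential rates require smooth strongly convex costs and no local constraints. They also require $A$ to have full row rank on undirected graphs (Theorem 2), and $A_i=I$ on balanced digraphs (Theorem 4). The other relevant results fall into three groups.

* **Fixed undirected graphs.** Constant-step methods for convex costs, $O(1/K)$ rates, and accelerated rates are known [2–5].
* **Digraphs with strong convexity.** The case $A_i=I$ on fixed unbalanced graphs is treated in [6]. Li and Su [7] obtain a linear rate with no rank condition, for smooth unconstrained costs and a fixed doubly stochastic matrix, using an inner solver. Kim and Ahn [8] obtain an $O(1/K)$ dual rate with a constant step on time-varying digraphs. They require doubly stochastic weights and strong connectivity in every round.
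* **Digraphs without strong convexity.** Diminishing steps give $O(\log K/\sqrt K)$ for compact local sets [9]; see also [10]. Aybat and Yazdandoost Hamedani [11] obtain $O(1/K)$ in iterations, but the number of consensus rounds per iteration grows at least logarithmically. In terms of communication rounds, this gives $O(\log K/K)$.

### What is new

To my knowledge, no method for (P) on digraphs was known to have the following properties.

1. The iterates converge under Assumptions 1 and 2 alone, with non-vanishing steps and one round of $O(p)$-size messages per iteration. No agent needs $n$, $\delta$, $B$, or a Lipschitz constant. This answers the question in the conclusion of [1] with a new algorithm. It also removes strong convexity, double stochasticity and per-round connectivity from [8].
2. Objective error and infeasibility are $O(1/K)$ after $K$ communication rounds. This removes the inner consensus loop and the logarithm of [11].
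3. Convergence is linear under a local error bound. This allows polyhedral local constraints, costs that are not strongly convex, arbitrary $A$, and time-varying unbalanced graphs, all at once.

On balanced networks, a variant sends only one $p$-vector per round, as IDEA does. Section 7 shows that retuning IDEA cannot give these results.

The main idea is the following. In an energy estimate, an error in agent $i$'s multiplier is paired with $A_i(x_i-x_i^*)$, and strong convexity is normally used to absorb this term. Our agents agree on the *running sum* of the multipliers and use its increments. The error is then an exact time difference. Summation by parts pairs it with $A_i(x_i^{k+1}-x_i^k)$ instead, which the proximal term controls.

Several ingredients are borrowed: push-sum [12, 13], higher-order dynamic average consensus [14], implicit tracking [1], and the primal–dual step of [15]. The adaptive step rule combines the stabilization device of [16] with the increasing gains of adaptive control [17].

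## 2. Algorithm and main theorem

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm of a matrix. Matrices of size $n\times n$ act blockwise on $(\mathbb R^p)^n$, and $\bar u=\frac1n\sum_iu_i$. Put $J=\mathbf 1\mathbf 1^\top/n$ and

$$
C_{k,j}=C_{k-1}\cdots C_j,\quad C_{j,j}=I,\quad
\phi^k=C_{k,0}\mathbf 1,\quad \Phi_k=\operatorname{diag}\phi^k,\quad P_k=\Phi_k^{-1}-J .
$$

The mixing coefficients are $\omega_m=\sup_j\|P_{j+m}C_{j+m,j}\|$. They decay geometrically (Lemma 1), and $\omega_0\ge\|I-J\|=1$.

Choose $\sigma>0$ and $x_i^0\in\operatorname{dom}g_i$. Define

$$y_i=A_ix_i^0-b_i,\qquad d_i^k=A_i(x_i^{k+1}-x_i^k),$$

and initialize $q^0=0$, $v^0=r^0=\sigma y$. In round $k$ the agents communicate once and compute $\lambda^k$. They then compute $x^{k+1}$, and finally $v^{k+1}$ and $r^{k+1}$.

### The trackers

**Tracker P** (push-sum; a message has $3p+1$ scalars):

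$$
\begin{aligned}
&\phi^{k+1}=C_k\phi^k,\qquad q^{k+1}=C_k(q^k+v^k),\qquad
\lambda_i^k=\frac{q_i^{k+1}}{\phi_i^{k+1}}-\frac{q_i^k}{\phi_i^k},\\
&v^{k+1}=C_k(v^k+r^k)+2\sigma d^k,\qquad r^{k+1}=C_kr^k+\sigma d^k .
\end{aligned}
$$

For this tracker put $H=\sum_{m\ge0}\gamma_m\omega_m$, where $\gamma_m=(m+1)(m+2)/2$.

**Tracker I** (implicit; a message has $p$ scalars). This tracker requires doubly stochastic $C_k$ and a parameter $0<\varepsilon\le1/(8\sum_m\omega_m)$:

$$
\begin{aligned}
&\iota^k=q^k-C_kq^k,\qquad \lambda^k=v^k-\iota^k,\qquad q^{k+1}=q^k+\lambda^k,\\
&v^{k+1}=v^k+r^k+2\sigma d^k-2\varepsilon\iota^k,\qquad
r^{k+1}=r^k+\sigma d^k-\varepsilon^2\iota^k .
\end{aligned}
$$

For this tracker put $H=\varepsilon^{-3}$.

In both cases $1\le H<\infty$. If the $C_k$ are doubly stochastic with $\|C_k-J\|\le\vartheta<1$, then $\omega_m\le\vartheta^m$. In that case Tracker P has $H\le(1-\vartheta)^{-3}$, and Tracker I may use $\varepsilon=(1-\vartheta)/8$.

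### The local step

Agent $i$ holds an inverse step size $\rho_i^k>0$. For $\rho\ge\rho_i^k$, define a centre and a trial point:

$$
\tilde x_i=x_i^0+\frac{\rho_i^k}{\rho}(x_i^k-x_i^0),\qquad
x_i^+=\operatorname{prox}_{g_i/\rho}\Big(\tilde x_i-\frac{\nabla f_i(\tilde x_i)+A_i^\top\lambda_i^k}{\rho}\Big).
$$

*Accepting* $\rho$ means setting $\rho_i^{k+1}=\rho$ and $x_i^{k+1}=x_i^+$. For $\rho=\rho_i^k$ this is the usual proximal-gradient step from $x_i^k$.

**Rule A** (adaptive). Start from any $\rho_i^0>0$. Try $\rho=\rho_i^k,2\rho_i^k,4\rho_i^k,\dots$ and accept the first value that passes both local tests

$$f_i(x_i^+)-f_i(\tilde x_i)-\langle\nabla f_i(\tilde x_i),x_i^+-\tilde x_i\rangle\le\tfrac\rho4|x_i^+-\tilde x_i|^2, \tag{T1}$$

$$D_i^k+|x_i^+-x_i^k|^2\le\rho,\qquad\text{where } D_i^k=\sum_{t<k}|x_i^{t+1}-x_i^t|^2. \tag{T2}$$

**Rule F** (fixed). This rule requires $\nabla f_i$ to be $L_i$-Lipschitz on $X_i$. Always accept $\rho=\rho_i^0$, where $\rho_i^0>0$, $\rho_i^0\ge2L_i$, and

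$$\rho_i^0\ge10\,\sigma H\|A_i\|^2\quad\text{for all } i. \tag{S}$$

Under Rule F, (T1) holds automatically.

The map $T$ is *metrically subregular* at $z^*\in Z$ if there is $\kappa$ such that $\operatorname{dist}(z,Z)\le\kappa|\xi|$ for all $z$ near $z^*$ and all $\xi\in T(z)$.

**Theorem 1.** *Let Assumptions 1 and 2 hold. Run either tracker with either rule, subject to the requirements stated above.*

**(a)** *Under Rule A, only finitely many trials are rejected in the entire run. Hence the step sizes are eventually constant.*

**(b)** *There is $(x^\infty,\lambda^\infty)\in Z$ such that $x^k\to x^\infty$ and $\lambda_i^k\to\lambda^\infty$ for every $i$.*

**(c)** *The averages $\hat x^K=\frac1K\sum_{k=1}^Kx^k$ satisfy $|F(\hat x^K)-F^*|+|A\hat x^K-b|=O(1/K)$. Under Rule F, for any $(x^*,\lambda^*)\in Z$,*

$$|F(\hat x^K)-F^*|\le\frac{5R}{2K},\qquad|A\hat x^K-b|\le\frac{2\sqrt{nR/\sigma}}{K},$$

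*where $R=\sum_i\rho_i^0|x_i^0-x_i^*|^2+\frac n\sigma|\lambda^*|^2+4\sigma H|y|^2$.*

**(d)** *If (S) holds and $T$ is metrically subregular at $(x^\infty,\lambda^\infty)$, then $|x^k-x^\infty|+\max_i|\lambda_i^k-\lambda^\infty|=O(\theta^k)$ for some $\theta<1$.*

In particular, Tracker P with Rule A satisfies (a)–(c) for arbitrary positive $\sigma$ and $\rho_i^0$. Proposition 2 verifies the error bound in (d) for a large class of problems.

## 3. Tracking estimates

**Lemma 1.** *The $\omega_m$ decay geometrically. Moreover, $|P_kC_{k,j}u|\le n\,\omega_{k-j}|P_ju|$ for all $k\ge j$ and all $u$.*

*Proof.* Let $B'=(n-1)B$. In each window of $B$ rounds, the set of agents reached from a given agent grows until it contains everyone. So every product of $B'$ consecutive matrices has all entries at least $\delta^{B'}$. Such a product contracts zero-sum vectors in $\ell^1$ by the factor $1-n\delta^{B'}$. Since $\sum_i\phi_i^k=n$ and the diagonals are positive, we also have $\delta^{B'}\le\phi_i^k\le n$. Now

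$$P_kC_{k,j}u=\Phi_k^{-1}C_{k,j}(u-\phi^j\bar u),$$

and $u-\phi^j\bar u$ has zero sum. This proves the first claim. The second follows from $P_kC_{k,j}\phi^j=0$, $u-\phi^j\bar u=\Phi_jP_ju$ and $\|\Phi_j\|\le n$. ∎

For both trackers, $\lambda^k=\Phi_{k+1}^{-1}q^{k+1}-\Phi_k^{-1}q^k$ and

$$\bar q^{k+1}=\bar q^k+\bar v^k,\qquad\bar v^{k+1}=\bar v^k+\bar r^k+2\sigma\bar d^k,\qquad\bar r^{k+1}=\bar r^k+\sigma\bar d^k.$$

Define $s^k=\bar v^k-\bar r^k$ and $e^k=P_kq^k$. Then

$$\bar r^k=\frac\sigma n(Ax^k-b),\qquad s^0=0,\qquad s^{k+1}=s^k+\bar r^{k+1}. \tag{1}$$

Since $q_i^k/\phi_i^k=\bar q^k+e_i^k$ and $\bar v^k=s^{k+1}-\sigma\bar d^k$, we obtain the key identity

$$\lambda_i^k=s^{k+1}-\sigma\bar d^k+e_i^{k+1}-e_i^k. \tag{2}$$

Put $E^k=|P_kq^k|+|P_kv^k|+|P_kr^k|$. For a sequence $(u^k)$ and $j\le K$, write

$$\|u\|_{j,K}^2=\sum_{k=j}^K|u^k|^2,\qquad S_{j,K}^2=\sum_{k=j}^{K-1}|d^k|^2 .$$

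**Lemma 2.** *For either tracker there is a constant $\Gamma$ such that, for every input sequence $(d^k)$ and all $j\le K$,*

$$\|e\|_{0,K}^2\le\sigma^2H^2\big(|y|^2+S_{0,K}^2\big), \tag{3}$$

$$\|e\|_{j,K}\le\Gamma E^j+\sigma H\,S_{j,K}, \tag{4}$$

$$\|E\|_{j,K}\le\Gamma\,(E^j+S_{j,K}). \tag{5}$$

*Proof.* We use the convolution inequality $\|a*b\|_{\ell^2}\le\|a\|_{\ell^1}\|b\|_{\ell^2}$.

*Tracker P.* Write $m=k-j$ and $\ell=k-1-t$, and let sums run over $j\le t<k$. By induction on $k$,

$$
\begin{aligned}
r^k&=C_{k,j}r^j+\sigma\sum_tC_{k,t+1}d^t,\\
v^k&=C_{k,j}(v^j+mr^j)+\sigma\sum_t(\ell+2)\,C_{k,t+1}d^t,\\
q^k&=C_{k,j}\Big(q^j+mv^j+\tfrac{m(m-1)}2r^j\Big)+\sigma\sum_t\tfrac{\ell(\ell+3)}2\,C_{k,t+1}d^t .
\end{aligned}
$$

Applying $P_k$ and Lemma 1 gives

$$
|e^k|\le n\gamma_m\omega_mE^j+\sigma\sum_t\gamma_\ell\omega_\ell|d^t|,\qquad
E^k\le n\gamma_m\omega_mE^j+3\sigma\sum_t\gamma_\ell\omega_\ell|d^t| .
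$$

These imply (4) and (5). For $j=0$, the first term of $q^k$ equals $\sigma\frac{k(k+1)}2C_{k,0}y$. With $d^{-1}:=y$ we therefore have $|e^k|\le\sigma\sum_{t=-1}^{k-1}\gamma_\ell\omega_\ell|d^t|$, which gives (3).

*Tracker I.* Here $P_k=P=I-J$ commutes with $C_k$, and $\iota^k=Pv^k+e^k-e^{k+1}$. Put

$$a^k=Pv^k-2\varepsilon e^k,\qquad w^k=Pr^k-\varepsilon Pv^k+\varepsilon^2e^k.$$

Substitution gives

$$
\begin{aligned}
w^{k+1}&=(1-\varepsilon)w^k+\varepsilon^3e^k+(1-2\varepsilon)\sigma Pd^k,\\
a^{k+1}&=(1-\varepsilon)a^k+w^k-3\varepsilon^2e^k+2\sigma Pd^k,\\
e^{k+1}&=C_ke^k+a^k+2\varepsilon e^k .
\end{aligned}
$$

All these vectors have zero sum, and $\sum_m\omega_m\le1/(8\varepsilon)$. Dropping the subscripts $j,K$, we get

$$
\begin{aligned}
\|w\|&\le\varepsilon^{-1}\big(|w^j|+\varepsilon^3\|e\|+(1-2\varepsilon)\sigma S\big),\\
\|a\|&\le\varepsilon^{-1}\big(|a^j|+\|w\|+3\varepsilon^2\|e\|+2\sigma S\big)
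\le\varepsilon^{-2}\big(\varepsilon|a^j|+|w^j|+\sigma S\big)+4\varepsilon\|e\|,\\
\|e\|&\le(8\varepsilon)^{-1}\big(|e^j|+\|a\|+2\varepsilon\|e\|\big).
\end{aligned}
$$

Insert the second bound into the third and move $\frac34\|e\|$ to the left:

$$\|e\|\le\frac{\varepsilon^2|e^j|+\varepsilon|a^j|+|w^j|+\sigma S}{2\varepsilon^3}.$$

This gives (4). It also gives (5), because $(e,a,w)$ and $(Pq,Pv,Pr)$ are related by a fixed invertible linear map. For $j=0$ we have $e^0=0$, $a^0=\sigma Py$ and $w^0=(1-\varepsilon)\sigma Py$. Hence $\|e\|\le\frac12\sigma H(|y|+S)$, which gives (3). ∎

## 4. The energy inequality

Fix $(x^*,\lambda^*)\in Z$. For every $\rho>0$,

$$x_i^*=\operatorname{prox}_{g_i/\rho}\big(x_i^*-(\nabla f_i(x_i^*)+A_i^\top\lambda^*)/\rho\big).$$

Proximal maps are nonexpansive, so every trial point satisfies

$$|x_i^+-x_i^*|\le|\tilde x_i-x_i^*|+\frac{|\nabla f_i(\tilde x_i)-\nabla f_i(x_i^*)|+\|A_i\|\,|\lambda_i^k-\lambda^*|}{\rho}. \tag{6}$$

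For fixed $k$ the centres lie on a segment in $X_i$, so the trial points stay bounded as $\rho\to\infty$. Since $\nabla f_i$ is Lipschitz on bounded subsets of $X_i$, both tests hold for large $\rho$. Thus Rule A is well defined.

Put $u_i^k=A_i(x_i^k-x_i^*)$ and

$$
\begin{aligned}
W^k&=\tfrac12\sum_i\rho_i^k|x_i^k-x_i^*|^2+\tfrac n{2\sigma}|s^k-\lambda^*|^2,&
V^k&=W^k+\langle e^k,u^k\rangle,\\
G^k&=F(x^k)-F^*+\langle\lambda^*,Ax^k-b\rangle\ge0,&
N^k&=\sum_i\rho_i^k|x_i^{k+1}-x_i^k|^2 .
\end{aligned}
$$

**Lemma 3.** *For every $k$,*

$$
V^{k+1}+G^{k+1}+\tfrac n{2\sigma}|\bar r^k|^2+\tfrac16N^k
\le V^k+\tfrac\sigma2|d^k|^2+\langle e^k,d^k\rangle+\tfrac12\sum_i(\rho_i^{k+1}-\rho_i^k)|x_i^0-x_i^*|^2. \tag{7}
$$

*Proof.* Let $\rho=\rho_i^{k+1}$, let $\tilde x_i$ be the accepted centre, and put $F_i=f_i+g_i$. The proximal step gives

$$\rho(\tilde x_i-x_i^{k+1})-\nabla f_i(\tilde x_i)-A_i^\top\lambda_i^k\in\partial g_i(x_i^{k+1}). \tag{8}$$

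By (T1) and convexity,

$$f_i(x_i^{k+1})-f_i(x_i^*)\le\langle\nabla f_i(\tilde x_i),x_i^{k+1}-x_i^*\rangle+\tfrac\rho4|x_i^{k+1}-\tilde x_i|^2.$$

Adding the subgradient inequality from (8) yields

$$
F_i(x_i^{k+1})-F_i(x_i^*)+\langle\lambda_i^k,u_i^{k+1}\rangle
\le\tfrac\rho2|\tilde x_i-x_i^*|^2-\tfrac\rho2|x_i^{k+1}-x_i^*|^2-\tfrac\rho4|x_i^{k+1}-\tilde x_i|^2. \tag{9}
$$

The centre is a weighted mean of $x_i^k$ and $x_i^0$, so the variance identity gives

$$\rho|\tilde x_i-x_i^*|^2\le\rho_i^k|x_i^k-x_i^*|^2+(\rho-\rho_i^k)|x_i^0-x_i^*|^2-\rho_i^k|x_i^k-\tilde x_i|^2.$$

Also, by Cauchy–Schwarz and $\rho\ge\rho_i^k$,

$$\tfrac{\rho_i^k}2|x_i^k-\tilde x_i|^2+\tfrac\rho4|x_i^{k+1}-\tilde x_i|^2\ge\tfrac{\rho_i^k}6|x_i^{k+1}-x_i^k|^2.$$

Insert these two bounds into (9) and sum over $i$. The left side becomes $G^{k+1}+\sum_i\langle\lambda_i^k-\lambda^*,u_i^{k+1}\rangle$.

We have $\sum_iu_i^{k+1}=\frac n\sigma\bar r^{k+1}$, $u^{k+1}=u^k+d^k$ and $\sigma\bar d^k=\bar r^{k+1}-\bar r^k$. Hence (1) and (2) give

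$$
\begin{aligned}
\sum_i\langle\lambda_i^k-\lambda^*,u_i^{k+1}\rangle
={}&\tfrac n{2\sigma}\big(|s^{k+1}-\lambda^*|^2-|s^k-\lambda^*|^2+|\bar r^k|^2\big)-\tfrac{n\sigma}2|\bar d^k|^2\\
&+\langle e^{k+1},u^{k+1}\rangle-\langle e^k,u^k\rangle-\langle e^k,d^k\rangle .
\end{aligned}
$$

Since $n|\bar d^k|^2\le|d^k|^2$, inequality (7) follows. ∎

Let $\tau=\max_i\sigma H\|A_i\|^2/\rho_i^0$ and $Y_K=\sigma H(|y|^2+S_{0,K}^2)$. By $H\ge1$, (3), and Young's inequality,

$$
\tfrac\sigma2S_{0,K}^2\le\tfrac12Y_K,\qquad
\sum_{k<K}\langle e^k,d^k\rangle\le Y_K,\qquad
|\langle e^K,u^K\rangle|\le\tfrac14\sum_i\rho_i^K|x_i^K-x_i^*|^2+\tau Y_K .
$$

Summing (7) and using $e^0=0$, $s^0=0$, we obtain

$$
\begin{aligned}
&\tfrac14\sum_i\rho_i^K|x_i^K-x_i^*|^2+\tfrac n{2\sigma}|s^K-\lambda^*|^2+\sum_{k<K}\Big(G^{k+1}+\tfrac n{2\sigma}|\bar r^k|^2+\tfrac16N^k\Big)\\
&\qquad\le\tfrac12\sum_i\rho_i^K|x_i^0-x_i^*|^2+\tfrac n{2\sigma}|\lambda^*|^2+\big(\tfrac32+\tau\big)Y_K .
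\end{aligned} \tag{10}
$$

## 5. Proof of Theorem 1

Below, $c$ denotes constants that do not depend on the time indices.

### Part (a)

Let $M_K=\max_i\rho_i^K$. By (T2), $D_i^K\le\rho_i^K$, so $S_{0,K}^2\le cM_K$. Then (10) and (3) give

$$\sum_i\rho_i^K|x_i^K-x_i^*|^2+|s^K-\lambda^*|^2+\sum_{k<K}N^k+\|e\|_{0,K}^2\le cM_K. \tag{11}$$

By (2), it follows that $|\lambda_i^k-\lambda^*|\le c\sqrt{M_{k+1}}$.

Suppose $M_K\to\infty$. Then there are an agent $i$ and an infinite set $\mathcal K$ such that $\rho_i^{k+1}=M_{k+1}>M_k$ for $k\in\mathcal K$. In particular $\rho_i^k\to\infty$. At each $k\in\mathcal K$ this agent tried and rejected $\rho=M_{k+1}/2$. We show that this trial passes both tests for large $k\in\mathcal K$.

By convexity and (11), its centre satisfies

$$|\tilde x_i-x_i^*|^2\le\frac{\rho_i^k}{\rho}|x_i^k-x_i^*|^2+|x_i^0-x_i^*|^2\le c.$$

Moreover $|\lambda_i^k-\lambda^*|/\rho\to0$. By (6), these centres and trial points all lie in one bounded subset of $X_i$. Since $\rho\to\infty$, (T1) holds for large $k\in\mathcal K$.

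For (T2), the boundedness of the trial points and (11) give

$$|x_i^+-x_i^k|^2\le c+cM_k/\rho_i^k=o(M_k).$$

For fixed $j$ and all $k\ge j$, (11) also gives $D_i^k\le D_i^j+cM_k/\rho_i^j$. Divide by $M_k$, let $k\to\infty$, and then let $j\to\infty$. This shows $D_i^k=o(M_k)$. As $\rho\ge M_k/2$, (T2) holds for large $k\in\mathcal K$, a contradiction.

So $M_K$ is bounded. Each rejection doubles some $\rho_i$, and (a) follows.

### Boundedness and summability

Under Rule A, the right side of (10) is at most $cM_K$, which is bounded by (a).

Whenever (S) holds,

$$\tau\le\tfrac1{10}\qquad\text{and}\qquad\tfrac85\sigma H|d^k|^2\le\tfrac4{25}N^k, \tag{12}$$

and $\frac4{25}<\frac16$. Under Rule F, the term in $S_{0,K}^2$ on the right of (10) can therefore be absorbed on the left. The remaining right side is at most $R/2$.

Under either rule, we conclude that $z^k:=(x^k,s^k)$ is bounded and $\sum_kG^k<\infty$. Using (5) as well,

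$$\sum_k\Delta_k<\infty,\qquad\text{where }\Delta_k:=|x^{k+1}-x^k|^2+|\bar r^k|^2+(E^k)^2. \tag{13}$$

### Part (b)

Choose $k_0$ such that $\rho_i^k=\rho_i$ is constant for $k\ge k_0$. For such $k$ the centre is $x_i^k$. By (8), the vector

$$
\xi^k=\Big(\big(\rho_i(x_i^k-x_i^{k+1})+\nabla f_i(x_i^{k+1})-\nabla f_i(x_i^k)+A_i^\top(s^{k+1}-\lambda_i^k)\big)_i,\ \ b-Ax^{k+1}\Big)
$$

belongs to $T(z^{k+1})$. Use (1), (2), estimate (5) on the window $[k,k+1]$, and the Lipschitz continuity of $\nabla f$ on the bounded trajectory. They give

$$|\xi^k|^2+(E^{k+1})^2+|z^{k+1}-z^k|^2+\sum_i|\lambda_i^k-s^{k+1}|^2\le c\,\Delta_k. \tag{14}$$

Thus $\xi^k\to0$. The graph of $T$ is closed, so every cluster point of $(z^k)$ lies in $Z$.

Take such a cluster point as $(x^*,\lambda^*)$ in Lemma 3. For $k\ge k_0$,

$$V^{k+1}\le V^k+\tfrac\sigma2|d^k|^2+|e^k||d^k|,$$

and the last two terms are summable by (13). Since $V^k$ is bounded, it converges. Since $e^k\to0$, $W^k$ has the same limit. This limit is zero, because $W^k\to0$ along a subsequence. Hence $z^k$ converges to a point $(x^\infty,\lambda^\infty)\in Z$, and (14) gives $\lambda_i^k\to\lambda^\infty$.

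### Part (c)

By (1) and convexity,

$$
A\hat x^K-b=\frac{n\,s^K}{\sigma K},\qquad
0\le F(\hat x^K)-F^*+\langle\lambda^*,A\hat x^K-b\rangle\le\frac1K\sum_{k=1}^KG^k .
$$

Since $s^K$ is bounded and $\sum G^k<\infty$, both errors are $O(1/K)$. Under Rule F we have $\sum_{k\ge1}G^k\le R/2$, and both $|s^K-\lambda^*|$ and $|\lambda^*|$ are at most $\sqrt{\sigma R/n}$. These bounds give the stated constants.

### Part (d)

Fix $j\ge k_0$ and let $(x^*,\lambda^*)$ be a point of $Z$ nearest to $z^j$. Then

$$V^j\le c\big(\operatorname{dist}(z^j,Z)^2+(E^j)^2\big).$$

Sum (7) over $k\ge j$, noting that $\lim V^k=\lim W^k\ge0$. With $S=S_{j,\infty}<\infty$, estimate (4) and Young's inequality give

$$
\sum_{k\ge j}\Big(\tfrac n{2\sigma}|\bar r^k|^2+\tfrac16N^k\Big)
\le V^j+\tfrac\sigma2S^2+(\Gamma E^j+\sigma HS)S
\le V^j+c(E^j)^2+\tfrac85\sigma HS^2 .
$$

Absorb the last term using (12), and then apply (5). The tail sums $\Theta_j=\sum_{k\ge j}\Delta_k$ satisfy

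$$\Theta_j\le c\big(\operatorname{dist}(z^j,Z)^2+(E^j)^2\big).$$

For large $j$, metric subregularity gives $\operatorname{dist}(z^j,Z)\le\kappa|\xi^{j-1}|$. By (14),

$$\Theta_j\le c\,\Delta_{j-1}=c\,(\Theta_{j-1}-\Theta_j),\qquad\text{so}\qquad\Theta_j\le\frac c{1+c}\,\Theta_{j-1}.$$

Hence $\Delta_k$ decays geometrically. By (14), so do $|z^{k+1}-z^k|$ and $|\lambda_i^k-s^{k+1}|$. Summing the increments of $z^k$ proves (d). ∎

## 6. Consequences

### Problems with a linear rate

**Proposition 2.** *In addition to Assumption 1, let each $g_i$ be piecewise linear-quadratic. Let $f_i(x_i)=h_i(Q_ix_i)+\langle c_i,x_i\rangle$, where $Q_i$ is any matrix, and $h_i$ is strongly convex with Lipschitz gradient on bounded sets. Then $T$ is metrically subregular at every point of $Z$, for any $A$.*

The class includes linear programs, convex quadratic programs, and smooth strongly convex costs with polyhedral local sets. In particular, it contains the problems of Theorems 2 and 4 of [1] and those of [7]. The proof follows the approach of Luo and Tseng [18].

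*Proof.* Fix $z^*=(x^*,\lambda^*)\in Z$, and put $Q=\operatorname{diag}(Q_i)$ and $h=\sum h_i$. Define $T_0$ by replacing $\nabla h(Qx)$ in $T$ with $\nabla h(Qx^*)+Q(x-x^*)$. Its zero set $Z_0$ contains $z^*$. If $z'=(x',\lambda')\in Z_0$, monotonicity of $\partial g$ gives $|Q(x'-x^*)|^2\le0$. So $Qx'=Qx^*$, and $Z_0\subseteq Z$.

The graph of $T_0$ is a finite union of polyhedra [19, Proposition 12.30]. For such maps, Robinson's theorem [20] provides $\kappa_0,\eta>0$ such that $\operatorname{dist}(z,Z_0)\le\kappa_0|\xi_0|$ whenever $\xi_0\in T_0(z)$ and $|\xi_0|\le\eta$. If $|z-z^*|\le1$, the bound holds for all $\xi_0\in T_0(z)$ with constant $\max(\kappa_0,1/\eta)$.

Let $|z-z^*|\le1$, $\xi\in T(z)$ and $t=\operatorname{dist}(z,Z_0)$. The set $T_0(z)$ is a translate of $T(z)$ by a vector of size $O(|Q(x-x^*)|)$. Hence, for some constant $\kappa_1$,

$$t\le\kappa_1\big(|\xi|+|Q(x-x^*)|\big).$$

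Let $z'\in Z_0$ be nearest to $z$, and let $\mu$ be a local strong convexity modulus of $h$. Since $0\in T(z')$ and $Qx'=Qx^*$,

$$\mu|Q(x-x^*)|^2\le\langle\xi,z-z'\rangle\le|\xi|\,t.$$

Combining the two displays gives $\operatorname{dist}(z,Z)\le t\le(2\kappa_1+\kappa_1^2/\mu)|\xi|$. ∎

### Nonlinear coupled inequalities

Add constraints $\sum_i\chi_i(x_i)\le0$, with $\chi_i$ finite and componentwise convex, as in [8]. Assume that the Lagrangian has a saddle point. Give agent $i$ an extra variable $t_i$, add the indicator of $\{\chi_i(x_i)\le t_i\}$ to $g_i$, and impose $\sum_it_i=0$.

The same multipliers, together with $t_i^*=\chi_i(x_i^*)-\frac1n\sum_j\chi_j(x_j^*)$, give a saddle point of this instance of (P). So Theorem 1 applies. In particular, $\sum_i\chi_i(\hat x_i^K)\le\sum_i\hat t_i^K=O(1/K)$.

### Consensus with agent-specific nonsmooth terms

Let $\psi_i$ be proper closed convex functions on $\mathbb R^p$ with $0\in\sum_i\partial\psi_i(\lambda)$ for some $\lambda$. Take $f_i=0$, $g_i=\psi_i^*$, $A_i=-I$ and $b_i=0$. The KKT conditions become $x_i\in\partial\psi_i(\lambda)$ and $\sum_ix_i=0$.

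By Theorem 1, all $\lambda_i^k$ converge to a common minimizer of $\sum_i\psi_i$. By Moreau's identity, each trial costs one proximal evaluation of $\psi_i$.

## 7. IDEA can diverge on a digraph

Notation in this section is local. Let $\mathbf A=\operatorname{diag}(A_i)$, and let $L$ be the graph Laplacian. With $f=0$, $b_i=0$ and no local constraints, IDEA and Proj-IDEA [1] both read

$$
\dot x=-\alpha\mathbf A^\top\lambda-\mathbf A^\top(\mathbf Ax-z),\qquad
\dot\lambda=\mathbf Ax-z-\beta L\lambda,\qquad
\dot z=\alpha\beta L\lambda, \tag{15}
$$

with $\sum_iz_i(0)=0$.

**Proposition 3.** *On the directed 3-cycle, for all $\alpha,\beta>0$, there is an invertible $3\times3$ matrix $A$ with columns $A_i$ of norm at most $1$ such that (15) has a solution with $|x(t)|$ growing exponentially.*

*Proof.* Index the agents by $\mathbb Z_3$, so that $(Lu)_j=u_j-u_{j+1}$. Take $A=J+\eta(I-J)$ with $0<\eta<1$. Let $w=e^{2\pi\mathrm i/3}$ and $u_m=3^{-1/2}(w^{mj})_j$. Then

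$$Au_m=a_mu_m,\quad(a_0,a_1,a_2)=(1,\eta,\eta),\qquad\beta Lu_m=\nu_mu_m,\quad\nu_m=\beta(1-w^m).$$

Put $U_m=u_{1-m}\otimes u_m$, where the first factor carries the agent index. Direct calculation gives

$$\mathbf Au_1=3^{-1/2}\sum_ma_mU_m,\qquad\mathbf A^\top U_m=3^{-1/2}a_mu_1.$$

Let $D_m=\mu^2+\nu_m\mu+\alpha\nu_m$, and consider

$$
x=e^{\mu t}u_1,\qquad
\lambda=\frac{e^{\mu t}}{\sqrt3}\sum_m\frac{a_m\mu}{D_{1-m}}U_m,\qquad
z=\frac{e^{\mu t}}{\sqrt3}\sum_m\frac{a_m\alpha\nu_{1-m}}{D_{1-m}}U_m .
$$

The last two equations of (15) hold, and $\sum_iz_i=0$ because $\nu_0=0$. With $R_m(\mu)=(\mu+\nu_m+\alpha)/D_m$, the first equation holds if $3+R_1+\eta^2R_0+\eta^2R_2=0$. Substituting $\mu=\eta\zeta$ turns this condition into

$$3+R_1(\eta\zeta)+\eta^2R_2(\eta\zeta)+\frac{\alpha+\eta\zeta}{\zeta^2}=0.$$

At $\eta=0$ it reads $\zeta^2=-\alpha/(3+\alpha^{-1}+\nu_1^{-1})$. The right side is not real, so one of the two simple roots has positive real part. By the implicit function theorem, such a root persists for small $\eta>0$, with every $D_m\ne0$.

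The real part of the resulting solution also solves (15), and $|\operatorname{Re}x(t)|=e^{t\operatorname{Re}\mu}/\sqrt2$. ∎

Thus Theorems 1 and 5 of [1] do not extend to balanced digraphs with any gains chosen from the graph and from upper bounds on $\|A_i\|$ and the smoothness constants.

## 8. Limitations

Rule F, Tracker I and part (d) need an upper bound on the mixing coefficients. Under Rule A, the constant in the $O(1/K)$ bound is not explicit. I do not claim that the dependence on the network is optimal.

The running sum $q^k$ can grow linearly in $k$. On a fixed balanced digraph it need not be stored, because Tracker I satisfies $\iota^0=0$ and $\iota^{k+1}=\iota^k+(I-C)\lambda^k$. The agents then exchange only their multipliers, as in [1], and all stored variables converge.
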